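\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\gld}{gl.dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\im}{Im}
\newcommand{\Dsg}{D_{\rm sg}}
\newcommand{\md}{\mbox{\rm -mod}}
\newcommand{\cB}{\mathcal{B}}
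\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Schur functors at commutative or symmetric corners]{Singularity categories and Schur functors at commutative or symmetric corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of X.-W. Chen gives an equivalence between the singularity categories of a ring $R$ and of a corner $eRe$, provided that $e$ is singularly-complete and that $eR$ has finite projective dimension over $eRe$. We remove the second hypothesis for two classes of corners. If $R$ is a module-finite algebra over the commutative noetherian ring $eRe$, then its singularity category is that of an explicit open subscheme of $\Spec eRe$. For local $eRe$ it follows that either $R$ has finite global dimension or the second hypothesis holds automatically. The same alternative holds for artin algebras with a connected commutative or symmetric corner. Examples show that it fails for general local corners and for general self-injective corners.
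\end{abstract}

\maketitle

\section{Introduction}

The singularity category of a variety does not change on passing to an open subset that contains the singular locus (\cite{Or}, Proposition 1.14). Chen proved a non-commutative version of this fact, in which a corner $eRe$ of a left-noetherian ring $R$ replaces the open subset (\cite{Ch}, Theorem 2.1). His theorem has two hypotheses. The first is that $e$ is singularly-complete, that is, the finitely generated modules killed by $e$ have finite projective dimension. This corresponds to the condition on the singular locus. The second is that $\pd {}_{eRe}eR<\infty$, and Orlov's statement has no such condition.

Psaroudakis, Skarts{\ae}terhagen and Solberg extended Chen's theorem to recollements of abelian categories. They showed that, for artin algebras, the two hypotheses together are also necessary for the Schur functor to induce an equivalence (\cite{PSS}, Main Theorem (ii)). Shen treated the left adjoint of the Schur functor \cite{Sh}, and Han, Qin and Wang recently derived both criteria from a theory for complexes of bimodules (\cite{HQW}, Corollary 9). The localisation sequence of Jin, Yang and Zhou \cite{JYZ} applies without the first hypothesis, but it needs the second. Some restriction is clearly required, since a non-commutative resolution of a singular ring satisfies the first hypothesis and has zero singularity category (compare \cite{KY}).

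We show that, for commutative and for symmetric corners, resolutions are the only obstruction. Under the first hypothesis alone we prove: (i) if $R$ is a Noether algebra whose centre maps onto $eRe$, then $\Dsg(R)$ is the singularity category of an open subscheme of $\Spec eRe$, see Theorem 2.1; (ii) if $R$ is an artin algebra and $eRe$ is commutative or symmetric, then $\Dsg(R)$ is the singularity category of a product of blocks of $eRe$, see Theorem 2.2. In particular, when the corner is local in (i) or connected in (ii), and $\Dsg(R)\neq 0$, the second hypothesis of \cite{Ch,PSS} follows from the first. We assume no ground field and no Gorenstein or Cohen-Macaulay condition in (i), and the singularities need not be isolated. The proof attaches a residue to a socle element and computes it in two ways (Sections 3 and 4). The last section contains a criterion for non-commutative resolutions, and examples showing that neither result extends to arbitrary corners.

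\section{Schur functors at singularly-complete idempotents}

\subsection{}

Let $R$ be a left-noetherian ring, $e$ an idempotent and $B=eRe$. We write $R\md$ for the category of finitely generated left modules, and $\thick(X)$ for the thick subcategory generated by an object $X$. The objects of $\thick(R)\subseteq D^b(R\md)$ are called perfect, and
$$\Dsg(R)=D^b(R\md)/\thick(R).$$
Likewise $\Dsg(U)=D^b({\rm coh}\,U)/{\rm perf}(U)$ for a noetherian scheme $U$. The Schur functor $S_e\colon R\md\to B\md$ sends $Y$ to $eY$, and its kernel is denoted by $\cB_e$. Following \cite{Ch}, we call $e$ \emph{singularly-complete} if all modules in $\cB_e$ have finite projective dimension. For commutative $B$, we write $\Sing B$ for the set of primes $\p$ such that $B_\p$ is not regular.

The two main theorems are as follows.

\begin{thm}
Let $R$ be a module-finite algebra over a commutative noetherian ring $C$, and let $e$ be a singularly-complete idempotent such that $B=eRe$ equals $Ce$. Regard $\Spec B$ as a closed subset of $\Spec C$. Let $U\subseteq\Spec B$ be the open complement of
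$$\Sigma=\{\p\in\Spec B\mid \pd {}_{B_\p}(eR)_\p=\infty\}.$$
\begin{enumerate}
\item The ring $R_\p$ has finite global dimension for every $\p\in\Sigma$.
\item The functor $Y\mapsto (eY)|_U$ induces a triangle equivalence $\Dsg(R)\simeq\Dsg(U)$.
\item If $B$ is local or $\Sing B$ is closed, then $\Sigma$ is a union of connected components of $\Sing B$.
\end{enumerate}
In particular, suppose that $B$ is local, or that $\Sing B$ is closed and connected. Then either $\Dsg(R)=0$, or $\pd{}_BeR<\infty$ and $S_e$ induces a triangle equivalence $\Dsg(R)\simeq\Dsg(B)$.
\end{thm}

\begin{thm}
Let $R$ be an artin algebra and $e$ a singularly-complete idempotent such that each block of $B=eRe$ is commutative or symmetric. Let $f$ be the sum of those block idempotents $c$ of $B$ for which $cR$ is a projective $B$-module. Then $S_f$ induces a triangle equivalence $\Dsg(R)\simeq\Dsg(fRf)$.

In particular, if $B$ is connected, then either $\gld R<\infty$, or $eR$ is a projective $B$-module and $S_e$ induces a triangle equivalence $\Dsg(R)\simeq\Dsg(B)$.
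\end{thm}

Thus $R$ either resolves a connected piece of the singularities of $B$ completely, or leaves it unchanged. The condition $B=Ce$ holds, for instance, for $R=\End_B(B\oplus M)^{\rm op}$ with $B$ commutative noetherian and $M$ finitely generated. We use it to localize and to reduce to depth zero. It is not needed for artin algebras, by Theorem 2.2, but we do not know whether the alternative holds for every left-noetherian ring with a commutative local corner.

\subsection{}

The first step is formal, and is contained in Chen's proof.

\begin{lem}
Let $R$ be left-noetherian and $e$ singularly-complete. An object $Y$ of $D^b(R\md)$ is perfect if and only if $eY\in\thick(eR)$, and $S_e$ induces a triangle equivalence $\Dsg(R)\simeq D^b(B\md)/\thick(eR)$.
\end{lem}

\begin{proof}
By \cite{Ch}, Lemma 2.2, the functor $S_e$ identifies $D^b(B\md)$ with the quotient of $D^b(R\md)$ by the subcategory $\mathcal N$ of complexes with cohomology in $\cB_e$. Taking preimages is then a bijection from the thick subcategories of $D^b(B\md)$ to those of $D^b(R\md)$ containing $\mathcal N$. Since $\mathcal N\subseteq\thick(R)$, the preimage of $\thick(eR)$ is $\thick(R)$. Both claims follow.
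\end{proof}

The task is therefore to determine $\thick(eR)$. We shall reduce it to the following two situations, where $[B,B]$ is the additive group generated by the commutators.

\begin{itemize}
\item[(a)] $R$ is an artin algebra, $\eps$ is a primitive idempotent of $B$, and there is an element $s\in\eps B\eps$ with $s(\rad B)=0=(\rad B)s$ and $s\notin[B,B]$. We put $t=0$.
\item[(b)] $R$ is module-finite over a complete commutative noetherian local ring $(C,\m,k)$, and $B=Ce\neq0$. We put $\eps=e$ and $t=\depth B$.
\end{itemize}

In both situations $R$ and $B$ are semiperfect and noetherian, so minimal projective resolutions exist. With $J=\rad R$, the projective dimension of $Y\in R\md$ is the supremum of the $n$ with $\Tor_n^R(R/J,Y)\neq0$, and $\gld R$ is the largest projective dimension of a simple module.

Suppose that the simple modules in $\cB_e$ have projective dimension at most $\ell$, where $\ell\geq0$. Let $F$ be the minimal projective resolution of the \emph{right} module $R/J$. For a simple left module $L$ we have $F_n\otimes_RL=\Tor_n^R(R/J,L)$, whence
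\begin{equation}\label{tail}
F_n\in\add eR\qquad\text{for all } n>\ell.
\end{equation}
It follows that $F_n\otimes_RY=0$ for all $Y\in\cB_e$ and $n>\ell$. So $e$ is singularly-complete.

\begin{prop}
In situation {\rm (a)} or {\rm (b)}, suppose that the simple modules in $\cB_e$ have projective dimension at most $\ell$. Let $S$ be the simple top of $R\eps$, so that $eS$ is the simple top of $B\eps$. Assume that $\Ext^n_B(eR,eS)\neq0$ for some $n>t$.
\begin{enumerate}
\item If $Z$ is a finitely generated right $B$-module with $\Tor_n^B(Z,eR)=0$ for $n\gg0$, then $\Tor_n^B(Z,eS)=0$ for all $n>t$.
\item We have $\pd{}_RS\leq\ell+t+1$.
\end{enumerate}
\end{prop}

The proposition is proved in Section 4. We first deduce the theorems from it.

\begin{proof}[Proof of Theorem 2.1]
Let $\p\in\Spec C$. A finitely generated $R_\p$-module killed by $e$ is the localization of a module in $\cB_e$. So $e$ is singularly-complete in $R_\p$, and Lemma 2.3 applies to $R_\p$.

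(1) Let $\p\in\Sigma$, and let $\widehat R$ be the completion of $R_\p$. The two rings have the same simple modules, with the same projective dimensions. The ring $\widehat R$ is in situation (b), and $e\widehat R$ has infinite projective dimension over the local ring $e\widehat Re$. By Proposition 2.4(2), the unique simple module not killed by $e$ has finite projective dimension. The other simple modules have it by hypothesis. Hence $\gld R_\p=\gld\widehat R<\infty$.

(2) We claim that
$$\thick(eR)=\{X\in D^b(B\md)\mid X|_U\text{ is perfect}\}.$$
The inclusion $\subseteq$ is clear. Conversely, let $X|_U$ be perfect, and write $X\simeq eY$ with $Y\in D^b(R\md)$. If $\p\in\Sigma$, then $Y_\p$ is perfect by (1). For every other prime $\p$ of $C$ we have $X_\p\in\thick(B_\p)\subseteq\thick((eR)_\p)$, so $Y_\p$ is perfect by Lemma 2.3. The loci where the high syzygies of $Y$ are projective thus form an increasing open cover of the noetherian space $\Spec C$. Hence $Y$ is perfect, and the claim follows.

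The category ${\rm coh}\,U$ is a Serre quotient of $B\md$. So the restriction $D^b(B\md)\to D^b({\rm coh}\,U)$ is a Verdier quotient functor (\cite{Mi}, Theorem 3.2). By the claim, $\thick(eR)$ is the preimage of ${\rm perf}(U)$, and Lemma 2.3 gives (2).

(3) The set $\Sigma$ is closed and lies in $\Sing B$. Let $\q\subseteq\p$ be primes of $B$ with $\p\in\Sigma$ and $\q\notin\Sigma$. By (1), $R_\q$ has finite global dimension. Lemma 2.3 then gives $D^b(B_\q\md)=\thick((eR)_\q)=\thick(B_\q)$, so $B_\q$ is regular. Thus $\Sigma$ is stable under generization inside $\Sing B$. If $B$ is local, then $\Sigma$ is empty or contains the maximal ideal, and in the latter case it equals $\Sing B$. If $\Sing B$ is closed, each of its finitely many irreducible components is contained in $\Sigma$ or disjoint from it. This proves (3).

In the last assertion, either $\Sigma=\Sing B$ and $U$ is regular, or $\Sigma$ is empty and $eR$ is perfect. Now apply (2).
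\end{proof}

\begin{proof}[Proof of Theorem 2.2]
Let $c$ be a block idempotent such that $cR$ is not projective. Write $c=\eps_1+\dots+\eps_r$ with primitive orthogonal idempotents. Let $S_i$ be the top of $R\eps_i$, and put $L_i=eS_i$.

Each $\eps_i$ is in situation (a). If $cB$ is commutative, it is local and any nonzero socle element will do. If $cB$ is symmetric, it has a linear form $\omega$ which vanishes on commutators and on no nonzero left ideal. Choose $s'$ in the socle of $B\eps_i$ with $\omega(s')\neq0$, and put $s=\eps_is'$. Then $\omega(s)=\omega(s'\eps_i)\neq0$, so $s\notin[B,B]$. The radical kills $s$ on both sides, since the left and right socles of $cB$ agree.

Let $I$ be the set of $i$ such that $\Ext_B^n(eR,L_i)\neq0$ for some $n>0$. It is not empty, and we claim that it contains every index. Only the symmetric case needs an argument. Let $i\in I$ and $j\notin I$, and let $D$ be the usual duality. Then $\Tor^B_n(DL_j,eR)\simeq D\Ext_B^n(eR,L_j)=0$ for $n>0$. Proposition 2.4(1) gives $\Tor_1^B(DL_j,L_i)=0$, that is, $\Ext^1_B(L_i,L_j)=0$. As this holds for all such pairs, $L_j$ is not a composition factor of $B\eps_i$. So $\eps_jB\eps_i=0$, and also $\eps_iB\eps_j\simeq D(\eps_jB\eps_i)=0$. The claim follows because $cB$ is connected.

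By Proposition 2.4(2) every $S_i$ is perfect, so every $L_i$ lies in $\thick(eR)$. Therefore
$$\thick(eR)=\thick(fB)\times D^b((e-f)B\md).$$
Since $fB=fRf$, Lemma 2.3 finishes the proof.
\end{proof}

\section{Residues of factorizations}

This section constructs the invariant behind Proposition 2.4. The use of traces of nilpotent endomorphisms to study global dimension is due to Lenzing \cite{Le}, and was localized at an idempotent by Igusa, Liu and Paquette \cite{ILP}. Here the trace is taken on the infinite tail of a resolution. Over an artinian Gorenstein local ring, formula \eqref{res} below is, up to sign, the zero-dimensional case of the trace in Murfet's formula for Serre duality \cite{Mu}. We shall not need any duality.

\subsection{}

Complexes are indexed homologically, and $H^n=H_{-n}$. Thus $F[-1]_n=F_{n+1}$, with differential $-d$.

Let $\Gamma$ be a ring with an idempotent $e$. Let $\cG$ be the category whose objects are all complexes of right $\Gamma$-modules, and whose morphisms are chain maps defined in degrees $n\gg0$, modulo homotopies defined in degrees $n\gg0$. This is the construction that underlies Tate-Vogel cohomology \cite{Go}. Equivalently, one divides the dg category of complexes by the dg ideal of maps vanishing in all large degrees, and takes the homotopy category. The usual cones make $\cG$ triangulated, and the functor from the homotopy category of complexes to $\cG$ is a triangle functor.

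Let $\cG_e$ be the full subcategory of objects isomorphic to a complex $F$ with $F_n\in\add e\Gamma$ for $n\gg0$. An endomorphism of $Q\in\add e\Gamma$ restricts to the finitely generated projective $e\Gamma e$-module $Qe$. We denote its Hattori-Stallings trace by $\tr$; this lies in $e\Gamma e/[e\Gamma e,e\Gamma e]$. For $F$ as above and a morphism $g\colon F\to F[-1]$ in $\cG$, put
\begin{equation}\label{res}
\res(g)=(-1)^n\tr(d_{n+1}g_n),\qquad n\gg0.
\end{equation}

\begin{lem}
Formula \eqref{res} defines an additive map on $\Hom_\cG(F,F[-1])$ for every $F\in\cG_e$. For morphisms $a\colon F\to G$ and $b\colon G\to F[-1]$ in $\cG_e$, we have
\begin{equation}\label{cyc}
\res(b\circ a)=\res(a[-1]\circ b).
\end{equation}
\end{lem}

\begin{proof}
First consider complexes with terms in $\add e\Gamma$ in large degrees. From $d_{n+1}g_n=-g_{n-1}d_n$ we get $\tr(d_{n+1}g_n)=-\tr(d_ng_{n-1})$, so the choice of $n$ does not matter. If $g_n=h_{n-1}d_n-d_{n+2}h_n$, then $\tr(d_{n+1}g_n)=\tr(d_nd_{n+1}h_{n-1})=0$. Finally,
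$$\tr(d_{n+1}b_na_n)=\tr(a_nd_{n+1}b_n)=\tr(d_{n+1}a_{n+1}b_n),$$
which is \eqref{cyc}. In particular $\res$ is invariant under isomorphisms, and so extends to $\cG_e$.
\end{proof}

\subsection{}

Let $\cE$ be a triangulated category with a bounded $t$-structure, $P$ an object of the heart, and $s\in\End(P)$. Let $\Phi\colon\cE\to\cG$ be a triangle functor with values in $\cG_e$ such that $\Phi(P)=0$.

By a \emph{factorization} of $s$ we mean a diagram $P\xrightarrow{u}V\xrightarrow{v}P$ in $\cE$ with
$$vu=s\qquad\text{and}\qquad uv=0.$$
Given one, choose a triangle $V[-1]\xrightarrow{w}X\xrightarrow{p}P\xrightarrow{u}V$. Since $uv=0$, we may write $v=p\tilde v$. Since $\Phi(P)=0$, the morphism $\Phi(w)$ is invertible. The \emph{residue} of the factorization is
$$\rho(V,u,v)=\res\bigl(\Phi(w)^{-1}\Phi(\tilde v)\bigr).$$

\begin{prop}
The residue is independent of the choices, and all factorizations of $s$ have the same residue.
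\end{prop}

\begin{proof}
In this proof, truncations and cohomology refer to the given $t$-structure.

\emph{Step 1. We have $\res\Phi(g)=0$ for every morphism $g\colon V\to V[-1]$ in $\cE$.} Let $V\neq0$, and let $a$ be minimal with $H^a(V)\neq0$. Since $V[-1]\in\cE^{>a}$, we have $g=b\pi$ for the truncation morphism $\pi\colon V\to\tau^{>a}V$. By \eqref{cyc}, $\res\Phi(g)=\res\Phi(\pi[-1]b)$, which vanishes by induction on the number of nonzero cohomology objects.

Two choices of $\tilde v$ differ by $wg$ for such a $g$. Two choices of the triangle are isomorphic through the identities of $P$ and $V$. So $\rho$ is well defined.

\emph{Step 2. Suppose that $P\xrightarrow{u}V\xrightarrow{\psi}V'\xrightarrow{v'}P$ has composite $s$, and that $uv'=0$. Then $(V,u,v'\psi)$ and $(V',\psi u,v')$ are factorizations with the same residue.} They are clearly factorizations. Choose triangles for both, marking the second by primes. There is a morphism $\eta\colon X\to X'$ with $p'\eta=p$ and $\eta w=w'\psi[-1]$. Since $uv'=0$, we may write $v'=p\mu$. Use $\mu\psi$ and $\eta\mu$ as the two lifts, and put $b=\Phi(w)^{-1}\Phi(\mu)$. The two residues are $\res(b\circ\Phi(\psi))$ and $\res(\Phi(\psi)[-1]\circ b)$. They agree by \eqref{cyc}.

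\emph{Step 3.} Let $(V,u,v)$ be a factorization. Suppose that the highest nonzero cohomology of $V$ is in degree $a>0$, and let $\psi\colon\tau^{<a}V\to V$ be the truncation morphism. Then $u=\psi u_1$ for some $u_1$. As $\psi u_1v=0$, the morphism $u_1v$ factors through $H^a(V)[-a-1]$. It is therefore zero, because $V\in\cE^{\leq a}$. By Step 2 we may replace $V$ by $\tau^{<a}V$ without changing the residue.

Dually, suppose that the lowest nonzero cohomology is in degree $a<0$. Then $v=v_1\psi$ for $\psi\colon V\to\tau^{>a}V$. The morphism $uv_1$ factors through $H^a(V)[-a+1]$, and is zero because $V\in\cE^{\geq a}$. So we may replace $V$ by $\tau^{>a}V$.

After finitely many steps $V$ lies in the heart. Write $u=\psi u_1$ with $\psi\colon\im u\to V$ monic. Then $u_1v=0$, so we may replace $V$ by $\im u$. Next write $v=v_1\psi$ with $\psi\colon V\to\im v$ epic. Then $uv_1=0$, so we may replace $V$ by $\im v$. We arrive at $P\to\im s\to P$, which depends only on $s$.
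\end{proof}

\section{Reduction to depth zero}

Throughout this section we keep the hypotheses of Proposition 2.4. We construct $\cE$, $P$ and $\Phi$ as in 3.2, and then compare two factorizations.

\subsection{}

In situation (a), put $A=\Gamma=R$ and $\bar B=B$.

In situation (b), let $\n$ be the maximal ideal of $B$. By prime avoidance, there are $x_1,\dots,x_t\in\m$ whose images in $B$ form a regular sequence and are linearly independent in $\n/\n^2$. The ring $\bar B=B/(x_1,\dots,x_t)B$ has depth zero. Choose a nonzero element $s$ of its socle, and an integer $q$ with $s\notin\m^q\bar B$. Put
$$\mathfrak a=(x_1,\dots,x_t)+\m^q,\qquad \Gamma=R/\mathfrak aR,\qquad A=K\otimes_CR.$$
Here $K$ is the Koszul dg algebra over $C$, with exterior generators $\xi_i$ of degree one and $d(\xi_i)=x_i$.

In both situations $\Gamma$ is an artin algebra, $e\Gamma e$ is a quotient of $\bar B$, and
\begin{equation}\label{nonzero}
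s\neq0\quad\text{in }e\Gamma e/[e\Gamma e,e\Gamma e].
\end{equation}
Moreover $eAe\to\bar B$ is a quasi-isomorphism, and we use it to identify the derived categories of these two dg rings. The functor $Y\mapsto Ye$ on the derived category of right dg $A$-modules has the left adjoint $j_!=-\otimes^L_{eAe}eA$, and $(j_!Z)e\simeq Z$.

Let $\cE$ be the full subcategory of this derived category formed by the dg modules whose total homology is finitely generated over $R$. Put $P=\eps A=j_!(\eps\bar B)$. We view $s$ as an element of $\End(P)=\eps\bar B\eps$.

The homology of $P$ need not be concentrated in degree zero. We therefore use a glued $t$-structure, in the manner of \cite{BBD}. From now on $H^n$ and $\tau$ denote the standard cohomology and truncations.

\begin{lem}
The category $\cE$ has a bounded $t$-structure whose heart contains $P$.
\end{lem}

\begin{proof}
Let $\cE^{>0}$ consist of the $Y\in\cE$ with $H^n(Ye)=0$ for $n\leq0$ and $H^n(Y)=0$ for $n\leq-t$. It is closed under $[-1]$. Let $\cE^{\leq0}$ be its left orthogonal in $\cE$.

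For $Y\in\cE$, let $Y_1$ be the cone of the adjunction morphism $j_!\tau^{\leq0}(Ye)\to Y$. The modules $H^n(Y_1)$ are finitely generated and vanish for $n\gg0$, and $Y_1e\simeq\tau^{>0}(Ye)$. Hence $Y''=\tau^{>-t}Y_1$ lies in $\cE^{>0}$. Complete $Y\to Y''$ to a triangle $Y'\to Y\to Y''\to Y'[1]$ in $\cE$. The object $Y'$ is an extension of $\tau^{\leq-t}Y_1$ by $j_!\tau^{\leq0}(Ye)$. Neither of these admits a nonzero morphism to $\cE^{>0}$, so $Y'\in\cE^{\leq0}$. We thus have a $t$-structure.

Objects with cohomology in degrees $\leq-t$ lie in $\cE^{\leq0}$, and those with cohomology in degrees $>0$ lie in $\cE^{>0}$. So the $t$-structure is bounded. Finally, $P\in\cE^{\leq0}$ because $\Hom(P,Y)=H^0(Y\eps)$. We have $P[-1]\in\cE^{>0}$ because $Pe\simeq\eps\bar B$ and $H^n(P)=0$ for $n<-t$.
\end{proof}

\subsection{}

A dg $A$-module that is perfect over $R$ need not be perfect over $A$. The functor we need has to vanish on it nevertheless.

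\begin{prop}
There is a triangle functor $\Phi\colon\cE\to\cG$ with values in $\cG_e$ which has the following properties.
\begin{enumerate}
\item If $Y$ is perfect as a complex of right $R$-modules, then $\Phi(Y)=0$.
\item On the objects $Z\in D^b(\bar B^{\rm op}\md)$ with $j_!Z\in\cE$, the triangle functor $\Phi j_!$ is isomorphic to $Z\mapsto(F_Z\otimes_{\bar B}e\Gamma)[t]$, where $F_Z$ is a projective resolution of $Z$.
\end{enumerate}
\end{prop}

The proof uses a completed form of the Koszul duality functor for an exterior algebra (compare \cite{AB}). Let $G$ be a complex with operators $\xi_1,\dots,\xi_t$ of degree one, which square to zero and anticommute with each other and with $d$. Take commuting variables $\chi_1,\dots,\chi_t$ of degree $-2$, and define a complex $T(G)$ by
$$T(G)_n=\prod_{\alpha\in\mathbb N^t}G_{n+2|\alpha|}\,\chi^\alpha,\qquad\text{with differential }d+\delta,\quad\delta=\sum_i\xi_i\chi_i.$$
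The functor $T$ is a dg functor, so it respects homotopies, shifts and cones. Multiplication by $\xi_1\cdots\xi_t$ gives a natural chain map
$$\iota_G\colon\Bigl(G/\sum_i\xi_iG\Bigr)[t]\longrightarrow T(G).$$

\begin{lem}
Let $\Lambda$ be the exterior algebra on $\xi_1,\dots,\xi_t$ over a field $k$. Let $G$ be a dg $\Lambda$-module, finite-dimensional in each degree and zero in degrees $\ll0$, with homology $H$. Consider $k$-linear operators $\partial_1,\dots,\partial_t$ of degree $-1$ on $H$ such that
\begin{equation}\label{cliff}
\partial_i\xi_i+\xi_i\partial_i=1,\qquad\partial_j\xi_i+\xi_i\partial_j=0\quad(i\neq j).
\end{equation}
\begin{enumerate}
\item If such operators exist in all large degrees, then $H_n(T(G))$ embeds in $H_n$ for $n\gg0$.
\item If they exist in all degrees and $G$ is semi-free, then $\iota_G$ is a quasi-isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
There is nothing to prove for $t=0$. The operator $\pi=\partial_t\xi_t$ is an idempotent commuting with $\xi_1,\dots,\xi_{t-1}$. Put $H'=\im\pi$. Then $\xi_t$ is injective on $H'$, and $H=H'\oplus\xi_tH'$. The operators $\pi\partial_j$ with $j<t$ satisfy \eqref{cliff} on $H'$. By induction on $t$, the $\Lambda$-module $H$ is free in case (2), and agrees with a free module in all large degrees in case (1).

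The complex $T(\Lambda)=(\Lambda\otimes_kk[\chi_1,\dots,\chi_t],\delta)$ is a tensor product of $t$ complexes in one variable. Its homology is therefore spanned by $\xi_1\cdots\xi_t$. In particular it is exact in positive $\chi$-degrees.

(1) Let $n$ be large. We show that the constant term map $H_n(T(G))\to H_n$ is injective. Let $z=\sum_r z_r$ be a cycle of degree $n$, with $z_r$ of $\chi$-degree $r$, such that $z_0$ is a boundary in $G$. After subtracting a boundary, we may assume that $z$ starts in $\chi$-degree $r\geq1$. Then $dz_r=0$ and $\delta z_r=-dz_{r+1}$. So the class of $z_r$ in $H\otimes_kk[\chi_1,\dots,\chi_t]$ is a $\delta$-cycle, hence a $\delta$-boundary by the above. Thus $z_r=\delta y+dy'$ with $dy=0$, where $y$ and $y'$ have $\chi$-degrees $r-1$ and $r$. Subtracting $(d+\delta)(y+y')$ gives a cycle starting in $\chi$-degree $r+1$. The successive corrections converge in the product $T(G)_{n+1}$, so $z$ is a boundary.

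(2) Cycles representing a basis of $H$ define a quasi-isomorphism $\bigoplus_i\Lambda[n_i]\to G$. Both sides are semi-free, so it is a homotopy equivalence. The sum is finite in each degree, hence is also a product, and $T$ commutes with products. This reduces the claim to the case $G=\Lambda$, which was treated above.
\end{proof}

The operators $\partial_j$ will come from the linear part of a minimal resolution. This is the mechanism behind Nagata's change of rings theorem for a regular element outside $\n^2$; see \cite{Av}, Section 2.2.

\begin{proof}[Proof of Proposition 4.2]
Let $Y\in\cE$, and let $F$ be its minimal projective resolution over $R$. For a simple left $R$-module $L$ we have $F_n\otimes_RL=H_n(Y\otimes_R^LL)$. If $eL=0$, this vanishes for $n\gg0$. Hence $F_n\in\add eR$ for $n\gg0$. In situation (a) we take $\Phi(Y)=F$, and both properties are clear.

Now assume (b). Choose a semi-projective resolution $\mathbb F$ of $Y$ over $A$, finitely generated in each degree and zero in degrees $\ll0$. It is a complex of projective $R$-modules, with $R$-linear operators $\xi_i$ satisfying $d\xi_i+\xi_id=x_i$. As $x_i\in\mathfrak a$, we may define
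$$\Phi(Y)=T(\mathbb F/\mathfrak a\mathbb F).$$
This is a triangle functor. Products of projective modules over the artin algebra $\Gamma$ are projective, so $\Phi(Y)$ is a complex of projective $\Gamma$-modules. Tensoring with a simple left module $L$ commutes with products, so
$$\Phi(Y)\otimes_\Gamma L=T(\mathbb F\otimes_RL).$$

Every complex $Q$ of projective $\Gamma$-modules is the direct sum of a contractible complex and a minimal complex $Q'$, that is, one whose differential has image in the radical. Indeed, lift a complement of the cycles in each $Q_n/Q_n\rad\Gamma$ to a direct summand of $Q_n$. These summands and their images under $d$ form a contractible, degreewise split subcomplex with minimal quotient. For simple $L$ we then have
\begin{equation}\label{minimal}
Q'_n\otimes_\Gamma L=H_n(Q\otimes_\Gamma L).
\end{equation}

We claim that $H=H(\mathbb F\otimes_RL)$ carries operators \eqref{cliff} in all large degrees. If $eL=0$, then $H$ vanishes in large degrees. Otherwise $eL\simeq k$. The complex $F$ is a direct summand of $\mathbb F$ over $R$, with contractible complement. The component $\sigma_i\colon F\to F$ of $\xi_i$ satisfies
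\begin{equation}\label{homotopy}
d\sigma_i+\sigma_id=x_i,
\end{equation}
and it induces the action of $\xi_i$ on $H=F\otimes_RL$. In large degrees $F_n\simeq(eR)^{b_n}$ and $H_n\simeq k^{b_n}$. There $d$ and $\sigma_i$ are matrices over $B$, and the entries of $d$ lie in $\n$. Choose linear forms $\varphi_j\colon\n/\n^2\to k$ with $\varphi_j(x_j)=1$ and $\varphi_j(x_i)=0$ for $i\neq j$. Let $\partial_j$ be obtained by applying $\varphi_j$ to the entries of $d$. Applying $\varphi_j$ to \eqref{homotopy} gives \eqref{cliff}, as claimed.

By Lemma 4.3(1), $H_n(\Phi(Y)\otimes_\Gamma L)$ embeds in $F_n\otimes_RL$ for $n\gg0$. The latter is finite-dimensional. It is zero for $n\gg0$ if $eL=0$, or if $Y$ is perfect over $R$. There are only finitely many simple modules, so \eqref{minimal} shows that $\Phi(Y)\in\cG_e$ and that (1) holds.

For (2), let $\mathbb G$ be a semi-free resolution of $Z$ over $eAe$, finitely generated in each degree and zero in degrees $\ll0$. We may take $\mathbb F=\mathbb G\otimes_{eAe}eA$ and $F_Z=\mathbb G\otimes_{eAe}\bar B$. Then $\iota$ gives a morphism of triangle functors
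$$(F_Z\otimes_{\bar B}e\Gamma)[t]\longrightarrow\Phi(j_!Z).$$
Tensor it with a simple module $L$. If $eL=0$, both sides vanish. Otherwise we get $\iota_G$ for the semi-free $\Lambda$-module $G=\mathbb G\otimes_Bk$. Here \emph{all} terms of $\mathbb F$, and so of $F$, lie in $\add eR$. Hence the operators $\partial_j$ exist in all degrees, and $\iota_G$ is a quasi-isomorphism by Lemma 4.3(2). By \eqref{minimal}, the cone of the displayed morphism is contractible. This proves (2).
\end{proof}

\subsection{}

The object $P$ is perfect over $R$, so $\Phi(P)=0$. By Lemma 4.1, Proposition 3.2 now applies.

\begin{proof}[Proof of Proposition 2.4]
(1) We first use the left module $eR$ to construct a factorization of $s$ with residue zero. Let $F$ be the minimal projective resolution of $eR$ over $B$. The complex $\bar F=\bar B\otimes_BF$ is minimal, and is exact in degrees $>t$. By hypothesis there is $n>t$ with a decomposition $\bar F_n=\bar B\eps\oplus Q$. Let $X$ be the cokernel of $\bar F_{n+1}\to\bar F_n$. It embeds in $(\rad\bar B)\bar F_{n-1}$, so $sX=0$. As a $B$-module, $X$ lies in $\thick(eR)$, because $\bar F$ and its terms do; in situation (b) this follows from the Koszul resolution of $\bar B$.

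Let $\alpha\colon\bar B\eps\to X$ be the restriction of the projection. The map $\bar F_n\to\bar B\eps$ given by $(b,y)\mapsto bs$ kills the radical, so it induces $\beta\colon X\to\bar B\eps$. Then $\beta\alpha$ is right multiplication by $s$, and $\alpha\beta=0$ since $sX=0$.

Apply the additive functor $\tau^{\geq-t}(Ae\otimes^L_{eAe}-)$. We get morphisms $A\eps\to W\to A\eps$ in the derived category of left dg $A$-modules, whose composite is $s$ and whose reverse composite is zero. The total homology of $W$ is finitely generated, and $eW\simeq X$. By Lemma 2.3, $W$ is perfect over $R$.

Now apply $\RHom_A(-,A)$, and put $V=\RHom_A(W,A)$. The self-duality of the Koszul complex gives an isomorphism $A\simeq\Hom_R(A,R)[t]$ of dg $A$-$R$-bimodules, which is trivial in situation (a). So $V\simeq\RHom_R(W,R)[t]$ is a perfect complex of right $R$-modules, and in particular $V\in\cE$. We have obtained a factorization $P\to V\to P$ of $s$. By Proposition 4.2(1) we have $\Phi(V)=0$, so its residue is zero.

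Suppose next that $\Tor^B_n(Z,eR)=0$ for $n\gg0$, but that $\Tor_m^B(Z,eS)\neq0$ for some $m>t$. We use $Z$ to construct a factorization with nonzero residue. Let $G$ be the minimal projective resolution of $Z$, and put $\bar G=G\otimes_B\bar B$. Let $Z'$ be the cokernel of $\bar G_{m+1}\to\bar G_m$. As before $Z's=0$, and the complex $E$ with $E_i=\bar G_{m+i}$ for $i\geq0$ is a minimal projective resolution of $Z'$. By the choice of $m$, we can write $E_0=\eps\bar B\oplus Q'$.

The complex $G\otimes_BeR$ has bounded homology, and hence so does $j_!\bar G\simeq G\otimes_BeA$. The module $Z'$ differs from a shift of $\bar G$ by a perfect complex, so $j_!Z'\in\cE$.

Let $u\colon\eps\bar B\to E$ be the inclusion in degree zero. Let $v\colon E\to\eps\bar B$ be given in degree zero by $(b,y)\mapsto sb$; it is a chain map because $E$ is minimal. Then $vu=s$. Since $Z's=0$, the map $uv$ induces zero on $Z'$, so $uv=dh+hd$ for a homotopy $h$. Applying $j_!$, we get a second factorization $P\to j_!Z'\to P$ of $s$.

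To compute its residue, complete $u$ to a triangle using ${\rm Cone}(u)[-1]$. This complex is $\eps\bar B\oplus E[-1]$ as a graded module, and $(v,-h)$ is a lift of $v$ to it. By Proposition 4.2(2), the residue equals, up to sign, the class of $(-1)^i\tr(d_{i+1}h_i)$ for $i\gg0$. For every $i\geq1$ we have $d_{i+1}h_i=-h_{i-1}d_i$. Therefore
$$(-1)^i\tr(d_{i+1}h_i)=\tr(d_1h_0)=\tr\bigl((uv)_0\bigr)=s.$$
By \eqref{nonzero} the residue is not zero, which contradicts Proposition 3.2.

(2) Let $F$ now be the minimal projective resolution of the right module $R/J$. The complex $F_{>\ell}\,e$, suitably shifted, is the minimal projective resolution of a right $B$-module $Z$. By \eqref{tail} we have $F_{>\ell}\,e\otimes_BeR\simeq F_{>\ell}$, so $\Tor_n^B(Z,eR)=0$ for $n>0$. For $n>t$, part (1) gives
$$\Tor^R_{\ell+1+n}(R/J,S)=F_{\ell+1+n}\,e\otimes_BeS=\Tor_n^B(Z,eS)=0.$$
Hence $\pd{}_RS\leq\ell+t+1$.
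\end{proof}

\section{Applications and Examples}

\subsection{}

To recognize a non-commutative resolution, one may ignore the simple module attached to the free summand.

\begin{cor}
Let $B$ be a commutative noetherian local ring and $M$ a finitely generated module of infinite projective dimension. Let $R=\End_B(B\oplus M)^{\rm op}$, and let $e$ be the projection onto $B$. If the simple $R/ReR$-modules have projective dimension at most $\ell$ over $R$, then
$$\gld R\leq\ell+\depth B+1.$$
\end{cor}

\begin{proof}
Completion changes none of these numbers. As $eR\simeq B\oplus M$ has infinite projective dimension, Proposition 2.4(2) bounds the projective dimension of the remaining simple module.
\end{proof}

Recall that $\Dsg(B)$ is the stable category $\underline{\rm MCM}(B)$ of maximal Cohen-Macaulay modules if $B$ is a Gorenstein local ring \cite{Buc}, and the stable module category $B\mbox{-}\underline{\rm mod}$ if $B$ is self-injective \cite{Ri}. Theorems 2.1 and 2.2 therefore give the following, with no Gorenstein assumption on $R$.

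\begin{cor}
Let $R$ have infinite global dimension, and let $e$ be singularly-complete.
\begin{enumerate}
\item If $R$ is a module-finite algebra over a commutative Gorenstein local ring $B$, and $B\to eRe$ is an isomorphism, then $\Dsg(R)\simeq\underline{\rm MCM}(B)$.
\item If $R$ is an artin algebra and $eRe$ is connected and symmetric, then $\Dsg(R)\simeq eRe\mbox{-}\underline{\rm mod}$.
\end{enumerate}
\end{cor}

Part (2) applies, for example, when $eRe$ is a block of a finite group algebra over a field.

A hypothesis can be removed from Shen's theorem as well. It states that $Re\otimes^L_{eRe}-$ induces an equivalence of singularity categories of artin algebras if the simple modules in $\cB_e$ have finite injective dimension and $\pd Re_{eRe}<\infty$ (\cite{Sh}, Theorem II).

\begin{cor}
Let $R$ be an artin algebra of infinite global dimension, and let $eRe$ be connected and either commutative or symmetric. If the simple modules in $\cB_e$ have finite injective dimension, then $Re$ is a projective right $eRe$-module, and $Re\otimes_{eRe}-$ induces a triangle equivalence $\Dsg(eRe)\simeq\Dsg(R)$.
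\end{cor}

\begin{proof}
By duality, $e$ is singularly-complete in $R^{\rm op}$. Apply Theorem 2.2 to $R^{\rm op}$, and then Shen's theorem to $R$.
\end{proof}

\subsection{}

We close with three examples over a field $k$. In each of them $e$ is singularly-complete, but $\Dsg(R)\neq0$ and $\pd{}_BeR=\infty$. They show in turn that ``commutative local'' cannot be weakened to ``local'', that ``symmetric'' cannot be weakened to ``self-injective'', and that connectedness of the singular locus is needed for the alternative in Theorem 2.1.

\begin{exm}
(1) Consider the quiver with vertices $1$ and $2$, a loop $x$ at $1$, and arrows $a\colon1\to2$ and $b\colon2\to1$. Compose paths from right to left, and let $R$ be given by the relations $x^2=ab=ax=0$. Then $Re_1$ has basis $e_1,x,a,ba,xba$, and $Re_2$ has basis $e_2,b,xb$. The exact sequence
$$0\longrightarrow Re_2\xrightarrow{\ \cdot a\ }Re_1\xrightarrow{\ \cdot b\ }Re_2\longrightarrow S_2\longrightarrow0$$
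shows that $e=e_1$ is singularly-complete. Since $\rad Re_1\simeq S_1\oplus Re_2$, the global dimension of $R$ is infinite. With $y=ba$, the corner is the four-dimensional local algebra
$$B=k\langle x,y\rangle/(x^2,y^2,yx).$$
The module $eR$ has dimension six. It is not free, so its projective dimension is infinite. The elements of $B$ killed by the radical on both sides are the multiples of $xy=xy-yx$. Thus the condition $s\notin[B,B]$ in situation (a) cannot be omitted.

\smallskip

(2) Let $R$ be the cyclic Nakayama algebra whose indecomposable projective modules have the composition series, from top to socle,
$$P_1=(1,2,3,1,2),\qquad P_2=(2,3,1,2,3,1),\qquad P_3=(3,1,2,3,1).$$
The successive syzygies of $S_3$ are $(1,2,3,1)$, $S_2$ and $P_3$. So $e=e_1+e_2$ is singularly-complete. The module $(2,3,1)$ is its own syzygy, so $\gld R=\infty$. The corner $B$ is the connected self-injective Nakayama algebra with projective modules $(1,2,1,2)$ and $(2,1,2,1)$. The summand $eP_3=(1,2,1)$ of $eR$ is not projective, and hence has infinite projective dimension.

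\smallskip

(3) Let $B=k[x,y]/(y(y-x^2+x))$, a connected curve with nodes at $\p=(x,y)$ and $\q=(x-1,y)$. Let $R=\End_B(B\oplus\p)^{\rm op}$, and let $e$ be the projection onto $B$. Away from $\p$, the ring $R$ is locally a matrix ring over $B$, so the modules in $\cB_e$ are supported at $\p$. The completion of $R_\p$ is the Auslander order of the node, which has global dimension two \cite{BD}. So $e$ is singularly-complete. Here $\Sigma=\{\p\}$, and Theorem 2.1 gives
$$\Dsg(R)\simeq\Dsg(\Spec B\setminus\{\p\}).$$
This category is nonzero, because of the node at $\q$.
\end{exm}

\begin{thebibliography}{HQW}

\bibitem[Av]{Av} L. L. Avramov, \emph{Infinite free resolutions}, in: Six Lectures on Commutative Algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem[AB]{AB} L. L. Avramov and R.-O. Buchweitz, \emph{Homological algebra modulo a regular sequence with special attention to codimension two}, J. Algebra 230 (2000), 24--67.

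\bibitem[BBD]{BBD} A. A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Buc]{Buc} R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay Modules and Tate Cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[BD]{BD} I. Burban and Y. Drozd, \emph{Tilting on non-commutative rational projective curves}, Math. Ann. 351 (2011), 665--709.

\bibitem[Ch]{Ch} X.-W. Chen, \emph{Singularity categories, Schur functors and triangular matrix rings}, Algebr. Represent. Theory 12 (2009), 181--191.

\bibitem[Go]{Go} F. Goichot, \emph{Homologie de Tate-Vogel \'equivariante}, J. Pure Appl. Algebra 82 (1992), 39--64.

\bibitem[HQW]{HQW} Y. Han, Y. Qin and X. Wang, \emph{Singular equivalences of $n$-adjoint type and standard eventually homological isomorphisms}, arXiv:2609.03365.

\bibitem[ILP]{ILP} K. Igusa, S. Liu and C. Paquette, \emph{A proof of the strong no loop conjecture}, Adv. Math. 228 (2011), 2731--2742.

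\bibitem[JYZ]{JYZ} H. Jin, D. Yang and G. Zhou, \emph{A localisation theorem for singularity categories of proper dg algebras}, arXiv:2302.05054.

\bibitem[KY]{KY} M. Kalck and D. Yang, \emph{Relative singularity categories I: Auslander resolutions}, Adv. Math. 301 (2016), 973--1021.

\bibitem[Le]{Le} H. Lenzing, \emph{Nilpotente Elemente in Ringen von endlicher globaler Dimension}, Math. Z. 108 (1969), 313--324.

\bibitem[Mi]{Mi} J. Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra 141 (1991), 463--483.

\bibitem[Mu]{Mu} D. Murfet, \emph{Residues and duality for singularity categories of isolated Gorenstein singularities}, Compos. Math. 149 (2013), 2071--2100.

\bibitem[Or]{Or} D. Orlov, \emph{Triangulated categories of singularities and D-branes in Landau-Ginzburg models}, Proc. Steklov Inst. Math. 246 (2004), 227--248.

\bibitem[PSS]{PSS} C. Psaroudakis, \O. Skarts{\ae}terhagen and \O. Solberg, \emph{Gorenstein categories, singular equivalences and finite generation of cohomology rings in recollements}, Trans. Amer. Math. Soc. Ser. B 1 (2014), 45--95.

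\bibitem[Ri]{Ri} J. Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra 61 (1989), 303--317.

\bibitem[Sh]{Sh} D. Shen, \emph{A note on singular equivalences and idempotents}, Proc. Amer. Math. Soc. 149 (2021), 4067--4081.

\end{thebibliography}

\end{document}
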